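\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand\blfootnote[1]{%
  \begingroup
  \renewcommand\thefootnote{}\footnote{#1}%
  \addtocounter{footnote}{-1}%
  \endgroup
}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\M}{{\mathcal M}}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\begin{document}

\title{A short realization of Choquet simplices by free subshifts of congruent monotileable amenable groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In this paper we give a short proof of a theorem of Cecchi and Cortez: over an infinite congruent monotileable amenable group, every metrizable Choquet simplex is the simplex of invariant measures of a minimal subshift. Our subshift is free for every group in this class, whereas the original statement gives freeness on a full measure set, and everywhere for virtually abelian groups. The only non elementary result we use is the Lazar--Lindenstrauss description of a simplex as an inverse limit.
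\end{abstract}

\blfootnote{\textup{2020} \textit{Mathematics Subject Classification}: \textup{37B05, 37B10, 37C85}}

\section{Introduction}

\noindent When a countable amenable group acts continuously on a compact metric space, its invariant probability measures form a non empty metrizable Choquet simplex. The realization problem asks which simplices occur for a given group. Downarowicz \cite{D91} proved that for $\ZZ$ all of them do, already among Toeplitz subshifts. Cortez and Petite \cite{CP} obtained the same for every infinite amenable residually finite group. The simplex is preserved by topological orbit equivalence, so results of this kind also produce many inequivalent minimal actions.\\

\noindent Building on the monotileable groups of Weiss \cite{W}, Cecchi and Cortez \cite{CC} introduced the congruent monotileable amenable groups. This class contains the countable virtually nilpotent groups \cite[Theorem 1]{CC} and is closed under wreath products \cite{CMR}. For an infinite group in the class, \cite[Theorem 2]{CC} realizes any metrizable Choquet simplex by a minimal subshift that is free on a full measure set, and free if the group is virtually abelian. We prove the following statement, which contains both assertions.

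\begin{theo}\label{main}
Suppose that $G$ is a countably infinite congruent monotileable amenable group and that $K$ is a non empty metrizable Choquet simplex. Then $K$ is affinely homeomorphic to the set of invariant probability measures of a free minimal $G$-subshift on four symbols.
\end{theo}

In \cite{CC} the tilings of $G$ have to be recovered from the way blocks overlap. This takes a chain of recognizability lemmas and constrains the incidence matrices, which are then fitted to $K$ by five lemmas imported from \cite{CP}. Minimality and the virtually abelian case need further arguments.

Here we reserve a few sites in each tile and write the data of the tile on them in binary. The tilings can then be read off directly. The matrices need not meet any marker condition, so it is enough to round the matrices that describe $K$. The measures are computed for all subsystems at once, so we may simply pass to a minimal one. Freeness comes from writing one more datum, a color.\\

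\noindent Several ingredients are borrowed. Hierarchies of tile types, and the use of towers to compute measures, come from \cite{CP,CC}. The stability of inverse limits under summable errors, which underlies Section \ref{section-results}, appears in Cortez and Rivera-Letelier \cite[\S 2.2]{CRL}. Obtaining freeness by writing the binary code of a graph coloring at reserved sites is the method of Gao, Jackson and Seward \cite{GJS}, and greedy coloring along nested finite sets is a standard device of measurable combinatorics. Our contribution is to arrange the reserved sites and the colors so that they create no new invariant measures, and to let them replace the recognizability arguments. Everything is proved below, except Theorem \ref{LL}.\\

\noindent Section \ref{section-monotileable} describes the tilings and a coloring adapted to them. Section \ref{section-construction} builds the subshift and studies its measures. Theorem \ref{main} is deduced in Section \ref{section-results}.

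\section{Tilings of monotileable amenable groups.}\label{section-monotileable}

From now on $G$ is a countably infinite group with unit $1_G$. We write $[k]=\{1,\dots,k\}$, and $\chi_S$ for the indicator function of a set $S$.

\subsection{Congruent tilings.}

\begin{defi}[\cite{CC}]
The group $G$ is congruent monotileable amenable if there are finite sets $F_n,J_n\subseteq G$, $n\geq 0$, all containing $1_G$, such that
\begin{itemize}
\item[(F1)] $F_{n+1}=\bigsqcup_{j\in J_n}jF_n$ for every $n$;
\item[(F2)] $G=\bigcup_nF_n$;
\item[(F3)] $|F_ng\setminus F_n|/|F_n|\to 0$ for every $g\in G$.
\end{itemize}
\end{defi}

In \cite{CC} each $F_n$ is also required to tile $G$, which is automatic by (\ref{tiling}) below. By (F3), for every finite $S\subseteq G$ the proportion of $f\in F_m$ with $fS\not\subseteq F_m$ tends to $0$.

For $m\geq n$ put $J_{m,n}=J_{m-1}\cdots J_n$, with $J_{n,n}=\{1_G\}$. By (F1), multiplication is a bijection from $J_{m-1}\times\cdots\times J_n\times F_n$ onto $F_m$. Hence (F1)--(F3) persist when we pass to a subsequence of $(F_n)$. They also persist when we replace $F_0$ by $\{1_G\}$ and $J_0$ by $F_1$.

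Let $\Gamma_n$ be the increasing union $\bigcup_{m\geq n}J_{m,n}$. For $m\geq n$ we have $\Gamma_n=\Gamma_mJ_{m,n}$ and $J_{m,n}\subseteq F_m$. With (F2) this gives
\begin{equation}\label{tiling}
G=\bigsqcup_{c\in\Gamma_n}cF_n,\qquad \Gamma_n\cap cF_m=cJ_{m,n}\quad (m\geq n,\ c\in\Gamma_m).
\end{equation}
In particular $\Gamma_{n+1}\subseteq\Gamma_n$, and $\chi_{\Gamma_n}(cf)=\chi_{\Gamma_n}(f)$ whenever $m\geq n$, $c\in\Gamma_m$ and $f\in F_m$.

For $c\in\Gamma_n$ we call $cF_n$ the {\it $n$-tile} with {\it center} $c$. The {\it position} of $h\in cF_n$ is $p_n(h)=c^{-1}h\in F_n$.

\subsection{A coloring adapted to the tiles.}

\begin{lemma}\label{coloring}
Let $D=D^{-1}$ be a finite subset of $G\setminus\{1_G\}$. There is a map $\kappa:G\to\{0,\dots,|D|\}$ such that
\begin{enumerate}
\item $\kappa(hd)\neq\kappa(h)$ for all $h\in G$ and $d\in D$;
\item $\kappa(cf)=\kappa(f)$ whenever $c\in\Gamma_m$, $f\in F_m$ and $fD\subseteq F_m$.
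\end{enumerate}
\end{lemma}

\begin{proof}
Join $h$ to $hd$ for $d\in D$. This graph has degree $|D|$, so a partial proper coloring with $|D|+1$ colors can always be extended to one more vertex. The sets $I_m=\{f\in F_m: fD\subseteq F_m\}$ increase to $G$ and satisfy $J_mI_m\subseteq I_{m+1}$.

Color $I_0$ properly. Once $I_m$ is colored, put $\kappa(jf)=\kappa(f)$ for $j\in J_m$ and $f\in I_m$. This coloring of $J_mI_m$ is proper, because all neighbors of $jI_m$ lie in $jF_m$. Extend it to $I_{m+1}$ and continue. The resulting map satisfies 1, and 2 follows by applying the factors of $c=j_{l-1}\cdots j_m$ one at a time.
\end{proof}

\section{A free subshift and its invariant measures.}\label{section-construction}

\subsection{Subshifts and simplices.}

Let $\Sigma$ be a finite alphabet. For $x\in\Sigma^G$ and $h\in G$ we write $x\cdot h$ for the configuration $w\mapsto x(hw)$. Thus $(x\cdot h)\cdot g=x\cdot(hg)$, and the usual left shift is $\sigma^g(x)=x\cdot g^{-1}$. A {\it subshift} is a non empty closed invariant set $X\subseteq\Sigma^G$. It is {\it minimal} if it contains no smaller subshift, and {\it free} if $x\cdot g\neq x$ for all $x\in X$ and $g\neq 1_G$. Its invariant Borel probability measures form a weak$^*$ compact convex set $\M(X)$.

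Let $\triangle(k)$ be the set of probability vectors in $\RR^k$. A matrix is {\it stochastic} if its columns are probability vectors. We use the $\ell^1$ norm on vectors and the corresponding operator norm on matrices, which is the largest norm of a column. So stochastic matrices have norm $1$.

\begin{theo}[Lazar and Lindenstrauss {\cite[Corollary, p.~186]{LL}}]\label{LL}
For every non empty metrizable Choquet simplex $K$ there are integers $k_n\geq 1$ and stochastic $k_n\times k_{n+1}$ matrices $A_n$, $n\geq 1$, such that $K$ is affinely homeomorphic to
$$
\Big\{(z_n)_{n\geq 1}\in\prod_{n\geq 1}\triangle(k_n): z_n=A_nz_{n+1}\mbox{ for every } n\Big\}.
$$
\end{theo}

The reference treats infinite dimensional $K$; otherwise take identity matrices. We fix $K$ and identify it with this inverse limit.

\subsection{Construction of the subshift $X_0$.}

Let $G$ be congruent monotileable amenable. We take $F_0=\{1_G\}$ and pass to a subsequence so that, for every $n\geq 1$,
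\begin{equation}\label{sizes}
|J_n|\geq 2^{n+1}k_n\qquad\mbox{and}\qquad 2^{|J_{n-1}|-1}\geq 2k_n(2|F_n|+1).
\end{equation}
This can be done recursively: once $F_{n-1}$ is chosen, the conditions on $|J_{n-1}|=|F_n|/|F_{n-1}|$ hold as soon as $|F_n|$ is large enough.

\medskip

\noindent{\bf Types.} For $n\geq 1$ and $a\in[k_{n+1}]$, choose integers
$$
N_i\geq 1+\lfloor(|J_n|-k_n)A_n(i,a)\rfloor,\qquad i\in[k_n],
$$
with sum $|J_n|$. This is possible because the lower bounds add up to at most $|J_n|$. Put $B_n(i,a)=N_i/|J_n|$, and choose $\omega_{n,a}:J_n\to[k_n]$ that takes each value $i$ exactly $N_i$ times and has $\omega_{n,a}(1_G)=1$.

The matrix $B_n$ is stochastic with positive entries, and $B_n\geq(1-k_n/|J_n|)A_n$ entrywise. Hence $\|A_n-B_n\|\leq 2k_n/|J_n|\leq 2^{-n}$. For $m\geq n$ write $A_{n,m}=A_n\cdots A_{m-1}$ and $B_{n,m}=B_n\cdots B_{m-1}$, empty products being the identity. Exchanging the factors one at a time, we get
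\begin{equation}\label{close}
\|A_{n,m}-B_{n,m}\|\leq 2^{1-n}.
\end{equation}

We give each $n$-tile, $n\geq 1$, a {\it type} in $[k_n]$. The tiles $F_n$ have type $1$, and if the $(n+1)$-tile $cF_{n+1}$ has type $a$, then $cjF_n$ has type $\omega_{n,a}(j)$ for $j\in J_n$. These rules are consistent because $\omega_{n,1}(1_G)=1$, and they reach every tile by (F2). Let $t_n(h)$ be the type of the $n$-tile containing $h$. Iterating the second rule gives, for $1\leq n\leq m$, maps $\tau_{n,m}:F_m\times[k_m]\to[k_n]$ such that
\begin{equation}\label{types}
t_n=\tau_{n,m}(p_m,t_m),\qquad
\frac{|\{f\in F_m:\tau_{n,m}(f,a)=i\}|}{|F_m|}=B_{n,m}(i,a).
\end{equation}

\noindent{\bf Colors.} Enumerate $G\setminus\{1_G\}=\{g_1,g_2,\dots\}$. Let $\kappa_n:G\to\{0,\dots,2|F_n|\}$ be given by Lemma \ref{coloring} for the set
$$
D_n=\{fg_n^{\pm1}f^{-1}: f\in F_n\}.
$$

\noindent{\bf Registers.} For $n\geq 1$, the {\it record} of the $n$-tile $cF_n$ is the triple
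$$
\big(t_n(c),\ \kappa_n(c),\ \chi_{\Gamma_{n+1}}(c)\big),
$$
and its {\it register} is the set $cR_n$, where $R_n=J_{n-1}\setminus\{1_G\}$. By (\ref{tiling}), the registers of the $n$-tiles partition $\Gamma_{n-1}\setminus\Gamma_n$. So the registers of all tiles of all levels are pairwise disjoint.

By (\ref{sizes}) we can fix, for each $n$, an injective code from the set of possible triples into $\{0,1\}^{R_n}$. Define $b:G\to\{0,1\}$ by letting $(b(cr))_{r\in R_n}$ be the code of the record of $cF_n$, and $b=0$ outside the registers. Finally put
$$
x_0=(b,\chi_{\Gamma_1})\in(\{0,1\}^2)^G,\qquad X_0=\overline{\{x_0\cdot h: h\in G\}}.
$$

Call a function $u$ on $G$ {\it local} if, for some finite $W\subseteq G$, the value $u(h)$ depends only on $(x_0(hw))_{w\in W}$. It then defines a locally constant function on $X_0$, also denoted $u$, by $u(x_0\cdot h)=u(h)$. The orbit of $x_0$ is dense. Therefore a relation between finitely many values $u(hs)$ of local functions that holds for all $h\in G$ also holds between the values $u(y\cdot s)$ for all $y\in X_0$.

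Let $\rho_n(h)$ be the record of the $n$-tile containing $h$.

\begin{lemma}\label{reading}
For every $n\geq 1$, the functions $p_n$ and $\rho_n$ are local. Hence so is $t_n$.
\end{lemma}

\begin{proof}
The function $\chi_{\Gamma_1}$ is local. Suppose that $\chi_{\Gamma_n}$ is. Then $p_n$ is local, since $p_n(h)$ is the unique $f\in F_n$ with $hf^{-1}\in\Gamma_n$. So is $\rho_n$, since $\rho_n(h)$ is written on $hp_n(h)^{-1}R_n$. Finally, $h\in\Gamma_{n+1}$ exactly when $p_n(h)=1_G$ and the last entry of $\rho_n(h)$ is $1$. Thus $\chi_{\Gamma_{n+1}}$ is local, and the induction continues.
\end{proof}

\begin{proposition}\label{free}
The subshift $X_0$ is free.
\end{proposition}

\begin{proof}
If $p_n(h)=p_n(hg_n)=f$, then the $n$-tiles of $h$ and $hg_n$ have centers $c=hf^{-1}$ and $c(fg_nf^{-1})\in cD_n$, so they have different colors. Thus the local function $(p_n,\rho_n)$ takes different values at $h$ and $hg_n$, for every $h\in G$. It therefore takes different values at $y$ and $y\cdot g_n$, for every $y\in X_0$.
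\end{proof}

\subsection{Invariant measures of the subshifts of $X_0$.}

We first show that the type of a large tile determines almost all of its content. For a finite set $W\subseteq G$, let $E_m(W)$ be the set of $f\in F_m$ for which the pattern $(x_0(cfw))_{w\in W}$, with $c\in\Gamma_m$, is not determined by $t_m(c)$.

\begin{lemma}\label{determined}
For every finite $W\subseteq G$ we have $|E_m(W)|/|F_m|\to 0$.
\end{lemma}

\begin{proof}
If $f\in E_m(W)$, then either $fW\not\subseteq F_m$ or $fw\in E_m(\{1_G\})$ for some $w\in W$. By (F3) we may therefore assume $W=\{1_G\}$.

Fix $N\geq 1$ and put $S=\bigcup_{n=1}^NR_n^{-1}D_n$. Let $m>N$, and let $f\in F_m\setminus\Gamma_N$ satisfy $fS\subseteq F_m$. Since $\Gamma_0=G$, we have $f\in\Gamma_{n-1}\setminus\Gamma_n$ for some $1\leq n\leq N$. So $f=er$ with $e\in J_{m,n}$ and $r\in R_n$, and $eD_n\subseteq fS\subseteq F_m$.

For $c\in\Gamma_m$, the site $cf$ lies in the register of $ceF_n$. By (\ref{types}), Lemma \ref{coloring} and (\ref{tiling}), the record of this tile is
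$$
\big(\tau_{n,m}(e,t_m(c)),\ \kappa_n(e),\ \chi_{\Gamma_{n+1}}(e)\big).
$$
Also $\chi_{\Gamma_1}(cf)=\chi_{\Gamma_1}(f)$. Hence $x_0(cf)$ is determined by $t_m(c)$, that is, $f\notin E_m(W)$. Since $|F_m\cap\Gamma_N|=|F_m|/|F_N|$, condition (F3) gives $\limsup_m|E_m(W)|/|F_m|\leq 1/|F_N|$. Now let $N\to\infty$.
\end{proof}

Fix any subshift $X\subseteq X_0$. For a probability measure $\nu$ on $X$, let $v_n(\nu)\in\triangle(k_n)$ be the distribution of $t_n$ under $\nu$. The map $v_n$ is affine and continuous. For $m\geq 1$ and $a\in[k_m]$ put
$$
C_{m,a}=\{y\in X: p_m(y)=1_G,\ t_m(y)=a\}.
$$
For $f\in F_m$, the function $(p_m,t_m)$ equals $(1_G,a)$ at $h$ exactly when it equals $(f,a)$ at $hf$. Hence
$$
C_{m,a}\cdot f=\{y\in X: p_m(y)=f,\ t_m(y)=a\},
$$
and for each $m$ these clopen sets partition $X$. We say that $\nu$ is {\it $m$-balanced} if $\nu(C_{m,a}\cdot f)$ does not depend on $f\in F_m$. In that case it equals $v_m(\nu)(a)/|F_m|$. Invariant measures are $m$-balanced for every $m$.

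\begin{lemma}\label{measures}
The following hold.
\begin{enumerate}
\item Every $C_{m,a}$ is non empty.
\item If $\nu$ is $m$-balanced, then $v_n(\nu)=B_{n,m}v_m(\nu)$ for $1\leq n\leq m$.
\item If $\mu,\mu'\in\M(X)$ and $\|v_m(\mu)-v_m(\mu')\|\to 0$, then $\mu=\mu'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{types}), $t_n$ is constant on $C_{m,a}\cdot f$, and the constant is $i$ for a proportion $B_{n,m}(i,a)$ of the elements $f\in F_m$. This proves 2.

Some $C_{m+1,a'}$ is non empty and $B_m(a,a')>0$. So the same observation shows that $t_m$ takes the value $a$ on $X$, which proves 1.

For 3, let $U$ be a cylinder set defined on a finite set $W$. If $f\in F_m\setminus E_m(W)$, then all points of $C_{m,a}\cdot f$ agree on $W$, so this set is either contained in $U$ or disjoint from it. The remaining sets $C_{m,a}\cdot f$ have total mass $|E_m(W)|/|F_m|$ for both measures. Therefore
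$$
|\mu(U)-\mu'(U)|\leq\|v_m(\mu)-v_m(\mu')\|+\frac{|E_m(W)|}{|F_m|},
$$
which tends to $0$ by Lemma \ref{determined}.
\end{proof}

\section{Proof of the principal result.}\label{section-results}

\begin{proposition}\label{simplex}
For every subshift $X\subseteq X_0$, the set $\M(X)$ is affinely homeomorphic to $K$.
\end{proposition}

\begin{proof}
Say that $\mu\in\M(X)$ and $z\in K$ {\it match} if
$$
\|v_n(\mu)-z_n\|\leq 2^{1-n}\quad\mbox{for every } n\geq 1.
$$
The matching pairs form a closed convex subset of $\M(X)\times K$. Both factors are compact, so it suffices to show that this subset is the graph of a bijection.

\medskip

{\it Each $\mu$ matches exactly one $z$.} Choose a sequence of integers $m\to\infty$ along which $A_{n,m}v_m(\mu)$ converges for every $n$, and call the limit $z_n$. Then $z_n=A_nz_{n+1}$, so $z\in K$. Since $v_n(\mu)=B_{n,m}v_m(\mu)$, inequality (\ref{close}) shows that $\mu$ matches $z$. If $\mu$ also matches $z'$, then $\|z_n-z'_n\|\leq\|z_m-z'_m\|\leq 2^{2-m}$ for all $m\geq n$, so $z=z'$.

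\medskip

{\it Each $z$ matches exactly one $\mu$.} By Lemma \ref{measures} we can choose $y_{m,a}\in C_{m,a}$. The measure
$$
\nu_m=\sum_{a\in[k_m]}\frac{z_m(a)}{|F_m|}\sum_{f\in F_m}\delta_{y_{m,a}\cdot f}
$$
is $m$-balanced and $v_m(\nu_m)=z_m$. So for $n\leq m$,
$$
\|v_n(\nu_m)-z_n\|=\|(B_{n,m}-A_{n,m})z_m\|\leq 2^{1-n}.
$$
Any weak$^*$ limit point $\mu$ of $(\nu_m)$ is invariant by (F3), and it matches $z$. If $\mu'$ also matches $z$, then $\|v_m(\mu)-v_m(\mu')\|\leq 2^{2-m}$ for all $m$, and Lemma \ref{measures} gives $\mu=\mu'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By compactness and Zorn's lemma, $X_0$ contains a minimal subshift $X$. It is free by Proposition \ref{free}, and $\M(X)$ is affinely homeomorphic to $K$ by Proposition \ref{simplex}.
\end{proof}

\begin{remark}
{\rm If freeness on a full measure set is enough, the colors can be dropped, together with Lemma \ref{coloring} and Proposition \ref{free}. Indeed, $p_m(y\cdot g)=p_m(y)g$ whenever $p_m(y)g\in F_m$. So the fixed points of $g\neq 1_G$ have measure at most $|F_mg\setminus F_m|/|F_m|$, for every $m$ and every invariant measure. The colors take the place of the argument for virtually abelian groups in the arXiv version of \cite{CC}. That argument replaces a stabilizing element by a power lying in an abelian subgroup, which gives no information when this power is trivial. Proposition \ref{free} covers elements of finite order as well.}
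\end{remark}

Together with \cite[Theorem 1]{CC}, which was not used above, Theorem \ref{main} has the following consequence.

\begin{coro}
Over a countably infinite virtually nilpotent group, every non empty metrizable Choquet simplex is affinely homeomorphic to $\M(X)$ for some free minimal subshift $X$.
\end{coro}

\end{document}
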